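\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\BC{\mathbb C}
\newcommand\BR{\mathbb R}
\newcommand\BQ{\mathbb Q}
\newcommand\BZ{\mathbb Z}
\newcommand\BP{\mathbb P}
\newcommand\Bk{\Bbbk}
\newcommand\sx{\mathscr X}
\newcommand\sy{\mathscr Y}
\newcommand\sco{\mathscr O}
\newcommand\sm{\mathscr M}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fM{\mathfrak M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
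\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\title{Higher spin canonical rings of log stacky curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The modular forms with weights in $\frac2n\BZ$ on a Fuchsian group make up the section ring of an $n$-th root of the log canonical divisor of a stacky curve. For every $n\ge2$, in every genus and characteristic, we show that such a ring is generated in degree at most $e=\max(3n-2,e_1,\dots,e_r)$, where the $e_i$ are the stabilizer orders, with relations in degree at most $2e$, apart from exceptions which we list. The constant $3n-2$ is optimal for each $n$. We also count exactly the minimal generators above degree $3n-2$ and the minimal relations above degree $6n-4$. For $n=2$ this lowers the constants $5$ and $10$ of Landesman, Ruhm and Zhang to $4$ and $8$. The results answer two of their questions.
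\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\PSL_2(\BR)$ be a Fuchsian group of finite coarea, and let $j(\gamma,z)$ be a holomorphic automorphy factor for $\Gamma$ with $j(\gamma,z)^n=(cz+d)^2$. The modular forms that transform by $j^k$ have weight $2k/n$. As $k$ varies they form the graded {\bf ring of modular forms} $M(\Gamma,j)$. Taking $n=1$ gives even weights, $n=2$ gives integral weights, and $n=4$ gives half-integral weights. To compute a presentation of this ring, one needs to know in which degree the search for generators and relations may stop. We study this problem in its algebraic form, where it extends the theorems of Noether and Petri on canonical curves.

Let $\sx$ be a stacky curve over an algebraically closed field $\Bk$. Thus $\sx$ is given by a smooth connected projective curve $X$ of genus $g$, and distinct points $P_1,\dots,P_r$ with stabilizer orders $e_1,\dots,e_r\ge2$. Let $\Delta$ be an effective divisor of degree $\delta$ on $X$ that avoids the $P_i$. Its points are the {\bf cusps}, and $(g;e_1,\dots,e_r;\delta)$ is the {\bf signature}. For $n\ge2$, a {\bf log $n$-spin curve} is a triple $(\sx,\Delta,L)$, where $L$ is a $\BQ$-divisor of positive degree on $X$ with
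\[
 nL\sim K_X+\Delta+\sum_{i=1}^r\frac{e_i-1}{e_i}P_i .
\]
We require the coefficient of $L$ to lie in $\frac1{e_i}\BZ$ at $P_i$, and in $\BZ$ at every point that is neither a $P_i$ nor a cusp. A cusp is {\bf regular} if the coefficient of $L$ there is an integer, and {\bf totally irregular} if it has denominator exactly $n$. The {\bf log $n$-spin canonical ring} is
\[
 R=R(\sx,\Delta,L):=\bigoplus_{k\ge0}H^0(X,\lfloor kL\rfloor).
\]

Voight and Zureick-Brown \cite{VZB} treated the case $n=1$. For $n=2$ and regular cusps, the main theorem of Landesman, Ruhm and Zhang \cite[Theorem 1.1]{LRZ} bounds the degrees of generators by $\max(5,e_1,\dots,e_r)$ and those of relations by twice this number, outside finitely many signatures. They asked whether $5$ can be replaced by $4$ when $g\ge2$, apart from a describable list \cite[Question 8.4]{LRZ}, and whether there is a bound for $n>2$ \cite[Question 8.2]{LRZ}. For theta characteristics on curves with no stacky points and no cusps, sharper results are due to Reid \cite[Theorem 3.4]{Reid}. Section rings of other divisors have been studied by Van Dyke \cite{VD}, by O'Dorney \cite{OD} in genus zero, by Cerchia, Franklin and O'Dorney \cite{CFO} in genus one, and by Banks, Cobb and Sayrafi \cite{BCS} for multiples of a point.

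Our main theorem answers both questions, with the best constant. Put
\[
 \nu:=\begin{cases}3n&\text{if $\delta=1$ and the cusp is totally irregular,}\\ 3n-2&\text{otherwise.}\end{cases}
\]
A graded ring $\Bk[x,y,z]/(f)$ has {\bf type} $(a,b,c;h)$ if $x,y,z,f$ have degrees $a,b,c,h$ with $a\le b\le c$. We call a log $n$-spin curve {\bf exceptional} if $\Delta=0$ and $R$ is a hypersurface ring whose type is listed for $n$ in Table~\ref{table:exceptional}. The table has finitely many entries for each $n$.

\begin{thm}\label{thm:main}
Let $(\sx,\Delta,L)$ be a log $n$-spin curve with signature $(g;e_1,\dots,e_r;\delta)$. Set $e:=\max(\nu,e_1,\dots,e_r)$, except that $e:=5$ if $n=2$ and the signature is $(0;3,\dots,3;0)$. Then $R$ is generated in degree at most $e$ with relations generated in degree at most $2e$ if and only if $(\sx,\Delta,L)$ is not exceptional.
\end{thm}

We deduce this from an exact count. Let $\fm$ be the irrelevant ideal of $R$, and let $V=\fm/\fm^2$ be the graded space of minimal generators. For $\ell\ge1$ put
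\[
 N_\ell(k):=\#\{i:\ \ell e_i\ge k\text{ and }\ell e_i\equiv k \bmod n\}.
\]

\begin{thm}\label{thm:count}
Let $(\sx,\Delta,L)$ be a log $n$-spin curve that is not exceptional.
\begin{enumerate}
\item[(a)] For $k>\nu$, the number of minimal generators of $R$ in degree $k$ is $N_1(k)$, except that it is $N_1(5)+r-4$ when $n=2$, $g=\delta=0$ and $k=5$.
\item[(b)] For $k>2\nu$, the minimal relations of degree $k$ have linearly independent quadratic parts, and their number is
\[
 \dim(\Sym^2V)_k-N_2(k).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The constants in Theorem~\ref{thm:main} cannot be lowered, even if finitely many more signatures are excluded. For every $n$ there are curves of arbitrarily large genus with all $e_i<3n-2$ that need a generator of degree $3n-2$ and a relation of degree $6n-4$ (Example~\ref{eg:sharp}). When $\nu=3n$, a generator of degree $3n$ is always needed (Example~\ref{eg:cusp}). In degrees at most $\nu$ the number of generators can depend on more than the signature, as $\dim R_1$ already does.
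\end{rem}

\begin{rem}
Since $g=\dim R_n$ when $\Delta=0$, the only exceptional type with $g\ge2$ is $(1,2,5;10)$. It is the ring of an odd theta characteristic on a curve of genus two without stacky points. This is therefore the only exception in \cite[Question 8.4]{LRZ}. Table~\ref{table:exceptional} also shows that the bounds hold with no exceptions at all if $e$ is replaced by $\max(3n+18,e_1,\dots,e_r)$. Degrees of minimal generators and relations are unchanged by field extension, so our results apply over any perfect field.
\end{rem}

\begin{cor}\label{cor:modular}
Theorems~\ref{thm:main} and~\ref{thm:count} apply to $M(\Gamma,j)$ for all $\Gamma$ and $j$ as above with $n\ge2$. In particular, let $\Gamma\subset\SL_2(\BZ)$ have finite index, with $-1\notin\Gamma$. If $\Gamma$ has at least two cusps, its ring of modular forms of integral weight is generated in weight at most $4$, with relations in weight at most $8$. If $\Gamma$ has one cusp, the bounds are $6$ and $12$, and a generator of weight $6$ is needed.
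\end{cor}

The proofs in \cite{VZB} and \cite{LRZ} are inductions on the signature. Our argument is independent of theirs. We restrict $R$ to the common zero divisor $Z$ of its elements of degree at most $n$. Usually the image is spanned by monomials in local coordinates, and the kernel is controlled by a simple vanishing statement.

Section~\ref{sec:background} fixes notation and Section~\ref{sec:examples} gives examples. Section~\ref{sec:lemmas} studies the restriction to $Z$. Section~\ref{sec:count} proves Theorem~\ref{thm:count} outside two cases with $\Delta=0$, and Section~\ref{sec:gor} handles these two cases when $R$ is not a hypersurface. Section~\ref{sec:hyp} treats hypersurfaces and completes the proofs. Section~\ref{sec:further} lists open questions.

\section{Background}\label{sec:background}

From now on $(\sx,\Delta,L)$ is a log $n$-spin curve with $n\ge2$, and $\Bk$ has arbitrary characteristic.

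\subsection{Stacky Curves and Duality}
For $P\in X$, let $\alpha_P$ be the coefficient of $L$ at $P$ and let $e_P$ be its denominator. Since $n\alpha_{P_i}\equiv-1/e_i \bmod\BZ$, we have $e_{P_i}=e_i$, and $e_i$ is prime to $n$. At every other point $e_P$ divides $n$.

Let $\sy$ be the root stack of $X$ with order $e_P$ at each $P$. A divisor on $\sy$ is a $\BQ$-divisor $D$ on $X$ whose coefficient at each $P$ lies in $\frac1{e_P}\BZ$. The stabilizers of $\sy$ are linearly reductive, so pushforward to $X$ is exact \cite{AOV}. Hence
\[
 H^i(D):=H^i(\sy,\sco(D))=H^i(X,\lfloor D\rfloor).
\]
Put
\[
 K:=K_X+\sum_{P\in X}\Big(1-\frac1{e_P}\Big)P,\qquad
 \Delta':=\Delta-\sum_{P\text{ a cusp}}\Big(1-\frac1{e_P}\Big)P .
\]
Then $nL\sim K+\Delta'$. The divisor $\Delta'$ is effective, and is zero only if $\Delta=0$. Because $\lfloor K-D\rfloor=K_X-\lfloor D\rfloor$, Serre duality on $X$ gives
\begin{equation}\label{eq:serre}
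 H^1(D)^\vee\cong H^0(nL-\Delta'-D).
\end{equation}

The ring $R$ is a finitely generated normal domain of dimension two, so it is Cohen--Macaulay. If $\Delta=0$, then $R$ is Gorenstein with $a$-invariant $n$, meaning that its canonical module is $R(n)$ \cite[Corollary 2.9]{Wat81}. For the converse description of Gorenstein singularities by roots of the canonical bundle, see \cite{Dol}.

\subsection{Monomials and Levels}
A nonzero $f\in R_a$ is a section of $\sco(aL)$ on $\sy$, with divisor of zeros $\dv f=\sum_P\frac{\ord_Pf}{e_P}P$. It divides a homogeneous element $f'$ of $R$ exactly when $\dv f\le\dv f'$.

Fix a uniformizer $q$ of $X$ at $P$, and view $R$ inside $\Bk(X)[T]$ with $\deg T=1$. A {\bf monomial at $P$} is an element $q^iT^a$, with $i,a\in\BZ$, whose {\bf order} $e_P(i+a\alpha_P)$ is nonnegative. Its degree is $a$. Each element of $R_a$ expands as a series in the monomials of degree $a$ at $P$. The orders of these monomials are distinct, and run through the nonnegative members of one residue class modulo $e_P$. Order zero occurs exactly when $e_P\mid a$.

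At $P=P_i$, a monomial of degree $a$ and order $j$ exists exactly when $e_i\mid a+nj$. We call $(a+nj)/e_i$ its {\bf level}. Let $v$ be the monomial of degree $e_i$ and order $0$, and let $u$ be the monomial of degree $-n$ and order $1$. The monomial of level $\ell$ and order $j$ is $v^\ell u^j$. Thus $N_\ell(k)$ is the total number of monomials of degree $k$ and level $\ell$ at the points $P_i$.

The level at $P_i$ of a nonzero homogeneous element of $R$ is the least level in its expansion. It is additive in products and positive on $\fm$. We call $P_i$ {\bf large} if $e_i\ge2n$.

\begin{rem}
The monomials of level one and positive degree correspond to best lower approximations of $\alpha_{P_i}$. Their role as generators is familiar from \cite{OD,VZB,LRZ}.
\end{rem}

\subsection{Minimal Presentations}
Let $A=S/I$ be a minimal presentation of a connected graded algebra. Here $S$ is a polynomial ring with irrelevant ideal $\fM$, and $I\subseteq\fM^2$. Let $\fa=\fM/I$, and put
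\[
 \Sigma^2(A):=\fM^2/\fM I,\qquad\Sigma^3(A):=\fM^3/\fM I .
\]
Multiplication in $S$ induces a symmetric $A$-bilinear map $\fa\times\fa\to\Sigma^2(A)$, written $f\circ f'$. The kernel of the natural surjection $\pi\colon\Sigma^2(A)\to\fa^2$ is the space $I/\fM I$ of minimal relations. The {\bf quadratic part} of a relation is its image in $\Sigma^2(A)/\Sigma^3(A)=\Sym^2(\fa/\fa^2)$.

If $y$ is one of the variables, then
\begin{equation}\label{eq:quot}
 \Sigma^2(A/y)=\Sigma^2(A)/(y\circ\fa),\qquad\Sigma^3(A/y)=\Sigma^3(A)/(y\circ\fa^2).
\end{equation}
If $y$ is moreover a nonzerodivisor, then $\pi$ maps $y\circ\fa$ isomorphically onto $\fa^2\cap(y)$. In that case $A$ and $A/y$ have isomorphic spaces of minimal relations. These definitions and facts apply equally to ungraded quotients of $S_\fM$.

\section{Examples}\label{sec:examples}

The first two examples show that $\nu$ is optimal.

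\begin{example}\label{eg:sharp}
Let $r\ge1$, and let $X$ be a hyperelliptic curve of genus $g=(n-1)r+1$ with distinct Weierstrass points $P_1,\dots,P_r$. In characteristic two, take $X$ ordinary so that there are enough such points. Let $H$ be the hyperelliptic class, choose $D\in|rH|$ avoiding the $P_i$, and put
\[
 L=D-\frac2{2n-1}\sum_{i=1}^rP_i .
\]
Since $nD\sim K_X+2\sum P_i$, this is a log $n$-spin curve with signature $(g;2n-1,\dots,2n-1;0)$.

Consider the map $R_{3n-2}\to\Bk^r$ that records the coefficients of the monomials of order one at the $P_i$. It is surjective, because $\lfloor(3n-2)L\rfloor-\sum P_i$ has degree $(6n-8)r>2g-2$. We claim that it kills $\fm^2$. If a product of two homogeneous elements of $\fm$ has degree $3n-2$ and order one at $P_i$, then one factor has order zero, and hence degree $2n-1$. The other has degree $n-1$ and order one. But $\lfloor(n-1)L\rfloor\sim K_X-\sum P_j$ has a base point at $P_i$, since a regular differential that vanishes at a Weierstrass point vanishes there twice. So the second factor does not exist.

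Hence $\dim V_{3n-2}\ge r$. If $r\ge24n$, then $\binom{r+1}2>12nr\ge\dim R_{6n-4}$. Some nonzero quadratic form in the generators of degree $3n-2$ therefore vanishes in $R$. This is a minimal relation of degree $6n-4$.
\end{example}

\begin{example}\label{eg:cusp}
Let $\Delta=P$ be one totally irregular cusp, so that $\Delta'=\frac1nP$. An element of order zero at $P$ has degree divisible by $n$. There is none of degree $n$, since $H^0(X,K_X+P)=H^0(X,K_X)$. There is one of degree $3n$, since $H^1(3nL-\Delta')=0$ by \eqref{eq:serre}. It must be a minimal generator.

For $n=2$, an instance is the commutator subgroup of $\SL_2(\BZ)$. Its ring is generated by $\eta^2,E_4,E_6$, with the relation $E_4^3-E_6^2=1728\eta^{24}$ in weight $12$. So the bounds for modular forms in \cite[Corollary 1.5]{LRZ} should be read as assuming regular cusps.
\end{example}

\begin{example}
Let $n=2$, $g=1$, $\Delta=0$ and $L=\frac13P_1+\frac13P_2$. The dimensions of $R_0,\dots,R_6$ are $1,1,1,2,2,2,4$. Below degree $6$ there are thus just two generators, of degrees $1$ and $3$, and a generator of degree $6$ is needed. This ring has type $(1,3,6;12)$. The ring of $\frac13P_1+\frac25P_2$ has type $(1,3,5;11)$. Both appear in Watanabe's list \cite[(2-B-4), (2-B-5)]{Wat14}. They exceed the bounds of \cite[Theorem 1.1]{LRZ}, and should be added to the genus one exceptions in the arXiv version of that paper.
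\end{example}

\begin{example}
Let $n=2$, with signature $(0;7,7,7;0)$. Up to degree $4$ there is a single generator, of degree $3$. Theorem~\ref{thm:count}(a) gives two generators of degree $5$ and three of degree $7$. Part (b) then gives $6-3=3$ relations in each of the degrees $10$, $12$, $14$, and no others above degree $8$. This agrees with the computation in \cite[Section 7.2]{LRZ}.
\end{example}

\section{Restriction Lemmas}\label{sec:lemmas}

We define the divisor $Z$, and then describe the image and the kernel of restriction to $Z$.

\subsection{The Base Divisor}

\begin{lem}\label{lem:cusp}
Suppose that $\Delta=P$, and that every element of $R_a$ with $0<a<n$ has positive order at $P$. Then $P$ is totally irregular.
\end{lem}

\begin{proof}
Suppose $e_P<n$. The divisors $e_PL$ and $(n-e_P)L$ are integral at $P$, and their floors $D,D'$ satisfy $D+D'\sim K_X+P$. By Riemann--Roch,
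\[
 \big(h^0(D)-h^0(D-P)\big)+\big(h^0(D')-h^0(D'-P)\big)=1 .
\]
So $R_{e_P}$ or $R_{n-e_P}$ has an element of order zero at $P$, a contradiction.
\end{proof}

For $\Delta=0$, the next argument is Watanabe's proof of a theorem of Saito \cite[Theorem 2.7]{Wat14}.

\begin{lem}\label{lem:first}
If $R_a=0$ for $0<a\le n$, then $g=0$, $\delta\le1$, and
\[
 \deg\lfloor(n+1)L\rfloor=r+\delta-3\ge0 .
\]
\end{lem}

\begin{proof}
The vanishing of $R_n\cong H^0(X,K_X+\Delta)$ forces $g=0$ and $\delta\le1$. By Lemma~\ref{lem:cusp}, $L$ is not integral at the cusp, if there is one. Hence $\lfloor L\rfloor+\lfloor(n-1)L\rfloor\sim K_X$. Both summands have negative degree, so $\deg\lfloor L\rfloor=-1$. Now use $\lfloor(n+1)L\rfloor\sim K_X+\Delta+\lfloor L\rfloor+\sum P_i$. Finally, $\deg L>0$ gives $r+\delta\ge3$.
\end{proof}

\begin{defn}
Let $x_1,\dots,x_t$ be the members of degree at most $n$ of a minimal set of generators of $R$, with degrees $b_1\le\dots\le b_t$. If there are none, put $t=1$ and $b_1=n+1$, and let $x_1$ be a general element of $R_{n+1}$, which is nonzero by Lemma~\ref{lem:first}. Put $W=(x_1,\dots,x_t)$. Let $Z_j$ be the greatest common divisor of $\dv x_1,\dots,\dv x_j$. The {\bf base divisor} is
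\[
 Z:=Z_t=\sum_P\frac{m_P}{e_P}P .
\]
We say that $R$ is {\bf principal} if $\Delta=0$ and $t=1$, {\bf coprime} if $\Delta=0$, $t\ge2$ and $Z_2=0$, and {\bf standard} otherwise.
\end{defn}

In all cases $b_1\le n+1$ is the least degree of a nonzero element of $\fm$. If $t\ge2$, then $x_1\nmid x_2$, so $Z_2\ne Z_1$. We write $P\in Z$ when $m_P>0$.

\begin{lem}\label{lem:vanish}
Let $E$ be an effective divisor on $\sy$ and let $a>n-b_1$. Then $H^1(aL+E)=0$, unless $a=n$ and $E=\Delta=0$, in which case it has dimension one.
\end{lem}

\begin{proof}
By \eqref{eq:serre}, the dual space consists of the elements of $R_{n-a}$ that vanish on $E+\Delta'$, and $n-a<b_1$.
\end{proof}

The graded ring $\bigoplus_{a\in\BZ}H^0(\sco(aL)|_Z)$ is a product $Q=\prod_{P\in Z}Q_P$. The monomials at $P$ of order less than $m_P$ form a basis of $Q_P$, and the others map to zero. Put
\[
 \fn_P:=(Q_P)_{>n},\qquad\fn:=\bigoplus_{P\in Z}\fn_P .
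\]
Elements of $R$ of degree $1,\dots,n$ vanish on $Z$, so restriction defines a multiplicative map $\rho\colon\fm\to\fn$. Its kernel $J$ contains $W$, and equals $W$ if $t=1$.

\begin{lem}\label{lem:image}
If $R$ is not principal, then $\rho$ is surjective. If $R$ is principal, the cokernel of $\rho$ has dimension one and lies in degree $n+b_1$. If $Z$ has at least two points, then each component $\fm\to\fn_P$ of $\rho$ is surjective.
\end{lem}

\begin{proof}
For $a>n$ we have $H^1(aL)=0$. So the cokernel in degree $a$ is
\[
 H^1(aL-Z)\cong H^1\big((a-b_1)L+Z_1-Z\big).
\]
Apply Lemma~\ref{lem:vanish}. For the last assertion, replace $Z$ by its part at $P$.
\end{proof}

\begin{lem}\label{lem:points}
Every $P\in Z$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $P=P_i$ for some $i$, and $m_P<e_P$;
\item[(ii)] $b_1=n+1$ and $e_P=m_P=1$;
\item[(iii)] $\Delta=P$ and $e_P=n$, so that $\nu=3n$.
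\end{enumerate}
If $b_1=n+1$, there are exactly $r+\delta-3$ points as in {\rm(ii)}.
\end{lem}

\begin{proof}
If $b_1=n+1$, then $X=\BP^1$ by Lemma~\ref{lem:first}. So $Z$ is the fractional part of $(n+1)L$ plus $r+\delta-3$ general points, and Lemma~\ref{lem:cusp} deals with the cusp.

Suppose $b_1\le n$. Multiplication by a function in $H^0(Z)$ preserves the nonzero finite-dimensional space $R_{b_1}$, so $H^0(Z)=\Bk$. As $R_n\to Q_n$ is zero, $Q_n$ is the kernel of the surjection $H^1(nL-Z)\to H^1(nL)$. By \eqref{eq:serre},
\[
 \dim Q_n=h^0(Z-\Delta')-h^0(-\Delta').
\]
This is $1$ if $0\ne\Delta'\le Z$, and $0$ otherwise.

The least order of a monomial of degree $n$ is $e_i-1$ at $P_i$, and $0$ elsewhere. So $(Q_P)_n=0$ exactly when (i) holds, and we are done if $Q_n=0$. If $0\ne\Delta'\le Z$, the cusps contribute at least $\delta$ to $\dim Q_n$. Then $\delta=1$, the cusp satisfies (iii) by Lemma~\ref{lem:cusp}, and all other points of $Z$ satisfy (i).
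\end{proof}

For $P\in Z$, fix an index $i(P)$ such that $x_P:=x_{i(P)}$ has order $m_P$ at $P$, and put $b_P:=b_{i(P)}$. Every large point $P$ lies in $Z$, since $0<b_i<e_P$ for all $i$. For such a point let $\lambda_P\ge1$ be the level of $x_P$, so that $\lambda_Pe_P=b_P+nm_P$.

\begin{lem}\label{lem:level}
At a large point $P$, a monomial of degree $a>0$ and order at least $m_P$ has level at least $\lambda_P$. If $a>b_P$, it has level at least $\lambda_P+1$.
\end{lem}

\begin{proof}
Its level is an integer that is at least $\lambda_P+(a-b_P)/e_P$, and $b_P<e_P$.
\end{proof}

\subsection{Factoring Monomials}
Fix $P\in Z$. Put $n_P=n$ in case (i) of Lemma~\ref{lem:points}, and $n_P=n+1$ in cases (ii) and (iii). Call a monomial at $P$ {\bf admissible} if its degree is at least $n_P$. Admissible monomials map into $\fn_P$, because $(Q_P)_n=0$ in case (i). Those of order less than $m_P$ form a basis of $\fn_P$.

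If $P$ is not large, let $z_P$ be the admissible monomial of order zero with least degree, and call this degree $d_P$. Then
\begin{equation}\label{eq:dP}
 d_P\le2n-1\text{ in case (i)},\quad d_P=n+1\text{ in case (ii)},\quad d_P=2n\text{ in case (iii)}.
\end{equation}

\begin{lem}\label{lem:factor}
Let $\mu$ be a monomial at $P$.
\begin{enumerate}
\item[(a)] If $P$ is not large and $\deg\mu\ge n_P+d_P$, then $\mu/z_P$ is admissible.
\item[(b)] Suppose $P$ is large, $\mu$ has level $\ell_1+\dots+\ell_s$ with all $\ell_i\ge1$, and $\deg\mu>s(2n-1)-n$. Then $\mu$ is a product of admissible monomials of levels $\ell_1,\dots,\ell_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. For (b), let $\mu_i$ be the admissible monomial of level $\ell_i$ with largest order. It has degree at most $2n-1$. Write $\mu=u^j\mu_1\cdots\mu_s$ with $j\in\BZ$. The hypothesis on $\deg\mu$ forces $j\le0$. As $\ord\mu\ge0$, we can remove $-j$ factors $u$ from the $\mu_i$, and they remain admissible.
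\end{proof}

\begin{defn}
A {\bf balanced form} on $\fn_P$ is a symmetric trilinear map $\beta$ from $\fn_P$ to a vector space, such that $\beta(f_1,f_2,f_3)$ depends only on $f_1$ and on the product $f_2f_3$.
\end{defn}

\begin{lem}\label{lem:balanced}
Let $\beta$ be a balanced form on $\fn_P$, and let $\mu$ be a monomial at $P$ of degree $k>2\nu$. If $P$ is large, assume that $\mu$ has level at least $3$.
\begin{enumerate}
\item[(a)] There is a factorization $\mu=\mu_1\mu_2\mu_3$ into admissible monomials, and $\beta(\mu):=\beta(\mu_1,\mu_2,\mu_3)$ does not depend on its choice.
\item[(b)] If $\ord\mu\ge m_P$, then $\beta(\mu)=0$, unless $P$ is large and $\mu$ has level $\lambda_P+1$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{move} keeps one factor fixed and refactors the product of the other two into two admissible monomials. Moves do not change the value of $\beta$. In any factorization, the two factors of largest degree have a product of degree at least $2k/3$.

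Suppose $P$ is not large. In each case of \eqref{eq:dP} we have $k\ge n_P+2d_P$ and $2k/3\ge n_P+d_P$. By Lemma~\ref{lem:factor}(a), a factorization exists, and every factorization is one move from a factorization containing $z_P$. Any two of the latter differ by a move. If $\ord\mu\ge m_P$, then $\mu/z_P$ is zero in $Q_P$, so $\beta(\mu)=0$.

Suppose $P$ is large. By Lemma~\ref{lem:factor}(b), a factorization exists since $k>5n-3$. Since $2k/3>3n-2$, the same lemma shows that after one move we may assume $\mu_1$ has level one. Now transfer factors $u$ from $\mu_2$ or $\mu_3$ to $\mu_1$ for as long as $\mu_1$ stays admissible. Each transfer is a move. At the end $\mu_1=vu^i$, where $i$ is the largest integer such that $i\le\ord\mu$ and $vu^i$ is admissible. This monomial depends only on $\mu$, which proves (a).

For (b), Lemma~\ref{lem:level} lets us assume that $\mu$ has level $\ell\ge\lambda_P+2$. Choose a factorization with levels $1,1,\ell-2$ in which $\ord\mu_1$ is least. It suffices to show $\ord(\mu_2\mu_3)\ge m_P$. This is clear if $\ord\mu_1=0$. Otherwise neither $u\mu_2$ nor $u\mu_3$ is admissible, so $\mu_2$ and $\mu_3$ have degree less than $2n$. As $e_P\ge2n$, we get $\ord\mu_2\ge1$. Also
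\[
 n\ord\mu_3>\lambda_Pe_P-2n>n(m_P-2),
\]
so $\ord\mu_3\ge m_P-1$.
\end{proof}

\subsection{Syzygies of the Low Degree Generators}
We use the method of kernel bundles; see \cite{Laz}. Define a vector bundle $\sm$ on $\sy$ by the exact sequence
\begin{equation}\label{eq:M}
 0\to\sm\to\bigoplus_{i=1}^t\sco(-b_iL)\xrightarrow{(x_1,\dots,x_t)}\sco(-Z)\to0 .
\end{equation}
Then $M=\bigoplus_aH^0(\sm(aL))$ is the module of tuples $(h_i)\in R^t$ with $\sum x_ih_i=0$. By minimality of the $x_i$, all entries $h_i$ lie in $\fm$. Near $P\in Z$, forgetting the coordinate $i(P)$ identifies $\sm$ with $\bigoplus_{i\ne i(P)}\sco(-b_iL)$. So restriction to $Z$ is the map
\begin{equation}\label{eq:res}
 M_a\longrightarrow\bigoplus_{P\in Z}\ \bigoplus_{i\ne i(P)}(Q_P)_{a-b_i}
\end{equation}
whose entry at $(P,i)$ is the image of $h_i$ in $Q_P$.

\begin{lem}\label{lem:bundle}
Suppose $R$ is not coprime.
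\begin{enumerate}
\item[(a)] For $a>2n$ we have $J_a=W_a$.
\item[(b)] For $a>2n$ the map \eqref{eq:res} is surjective, except possibly when $\Delta=0$, $t\ge2$ and $a=n+b_1+b_2$.
\item[(c)] For $a>2\nu$ the kernel of \eqref{eq:res} lies in $\fm M$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $t\ge2$, so that all $b_i\le n$. For $2\le j\le t$ put $Y_j=Z_{j-1}-Z_j$ and $E_j=\sum_{i\ne j}Y_i$. The kernel bundles of $(x_1,\dots,x_j)$ filter $\sm$, with successive quotients
\[
 \sco(-b_jL-Y_j)\cong\sco\big(-(b_1+b_j)L+Z+E_j\big).
\]
Here we used $Z+E_j+Y_j=Z_1\sim b_1L$. Since $Y_2\ne0$, the divisor $E_j$ is zero only if $j=2$ and $Z=Z_2$. As $R$ is not coprime, $Z$, $E_j$ and $\Delta$ are never all zero.

If $a>2n$, then $a-b_1-b_j>n-b_1$. Lemma~\ref{lem:vanish} gives $H^1(\sm(aL))=0$, which proves (a). It also gives $H^1(\sm(aL-Z))=0$ outside the stated case, which proves (b).

If $a\ge6n-3$, then $a-2b_1-b_i-b_j\ge3n-3-b_1>n-b_1$. So $H^1(\sm\otimes\sm(aL))=0$ in the same way. Tensoring \eqref{eq:M} with $\sm(aL)$ shows that $H^0(\sm(aL-Z))=\sum x_iM_{a-b_i}$, which proves (c).
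\end{proof}

Put $U:=\sum_ix_i\circ\fm^2\subseteq\Sigma^3(R)$.

\begin{lem}\label{lem:U}
If $R$ is not coprime and $k>2\nu$, then $\pi$ is injective on $U_k$.
\end{lem}

\begin{proof}
This is clear if $t=1$, so let $t\ge2$. Take $(h_i)\in M_k$ with all $h_i\in\fm^2$. We must show that $\sum x_i\circ h_i=0$. For $f\in\fm$ and $(h'_i)\in M$ we have
\[
 \sum x_i\circ fh_i'=f\circ\sum x_ih_i'=0 .
\]
So it suffices to show $(h_i)\in\fm M$. By Lemma~\ref{lem:bundle}(c), this may be checked after applying \eqref{eq:res}.

The entry at $(P,i)$ lies in $\fn_P^2$. It is therefore enough to consider a vector with one nonzero entry $\mu_1\mu_2$, at $(P,i)$, where $\mu_1,\mu_2$ are basis monomials of $\fn_P$ and $\deg\mu_1\le\deg\mu_2$. By Lemma~\ref{lem:image}, each of them lifts to $\fm$. The vector thus lies in the image of $\fm M$ provided \eqref{eq:res} is surjective in degree $a=b_i+\deg\mu_2$. As $a>k/2>2n$, this can fail only if $\Delta=0$ and $a=n+b_1+b_2$.

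In that case $\deg\mu_2\le2n$, while
\[
 \deg\mu_1+\deg\mu_2=k-b_i\ge5n-3\ge4n-1 .
\]
So $\deg\mu_2=2n$, and $\deg\mu_1$ is $2n-1$ or $2n$. If $\deg\mu_1=2n-1$, then $b_i=n$. The map \eqref{eq:res} is then surjective in degree $a-1=3n-1$, and we exchange the roles of $\mu_1$ and $\mu_2$.

Suppose $\deg\mu_1=2n$. The point $P$ satisfies Lemma~\ref{lem:points}(i). Both monomials have order congruent to $-2$ modulo $e_P$, and their product has order at most $e_P-2$. Hence $e_P=2$, and $n\ge3$ is odd. We replace $\mu_1,\mu_2$ by $\mu_1/v$ and $\mu_2v$, of degrees $2n-2>n$ and $2n+2$.
\end{proof}

\section{Counting Generators and Relations}\label{sec:count}

The count needs only the following property, which we verify separately in the standard and the principal case.

\begin{defn}
We call $R$ {\bf balanced} if it is not coprime and the following hold.
\begin{enumerate}
\item[(B-i)] We have $\rho(\fm^2)=\fn^2$.
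\item[(B-ii)] There are degree-preserving balanced forms $\beta_P$ on the $\fn_P$, with values in $\Sigma^3(R)/U$, whose values together span that space. They satisfy $\rho\pi\beta_P(f_1,f_2,f_3)=f_1f_2f_3$. Moreover $\beta_P(\rho f_1,\rho f_2,\rho f_3)$ is the class of $f_1\circ f_2f_3$ whenever $f_1,f_2,f_3\in\fm$ have images in $\fn_P$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:standard}
If $R$ is standard, then $R$ is balanced.
\end{lem}

\begin{proof}
The map $\rho$ is surjective, which gives (B-i). We have $J\cap\fm^2=W\fm$. Above degree $2n$ this follows from Lemma~\ref{lem:bundle}(a), and a product of degree at most $2n$ has a factor in $W$. Hence the class of $f_1\circ f_2f_3$ modulo $U$ depends only on $f_1$ and $\rho(f_2f_3)$. By symmetry it depends only on the $\rho(f_i)$. The resulting trilinear map on $\fn$ vanishes when two of its arguments lie in different summands $\fn_P$. Its restrictions to the summands satisfy (B-ii).
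\end{proof}

\begin{prop}\label{prop:gens}
If $R$ is balanced, then Theorem~\ref{thm:count}{\rm(a)} holds for $R$. For $k>\max(\nu,2n+1)$, the coefficients of the monomials of level one and degree $k$ at the large points are coordinates on $V_k$.
\end{prop}

\begin{proof}
Let $k>\nu\ge2n$. Then $J_k=W_k\subseteq\fm^2$, so $V_k=\rho(\fm)_k/(\fn^2)_k$ by (B-i).

Only large points contribute to $N_1(k)$. At a large point, a monomial of degree $k$ and level at least two lies in $\fn^2$, by Lemma~\ref{lem:factor}(b). A monomial of degree $k$ and level one is nonzero in $Q_P$ by Lemma~\ref{lem:level}, and is not a product of admissible monomials. So the large points contribute $N_1(k)$ to $\dim(\fn/\fn^2)_k$.

Suppose $(n,b_1,k)\ne(2,3,5)$. Then $k>n+b_1$, so $\rho(\fm)_k=\fn_k$. By \eqref{eq:dP}, we have $k\ge n_P+d_P$ at all points that are not large. These points contribute nothing, by Lemma~\ref{lem:factor}(a).

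Suppose $(n,b_1,k)=(2,3,5)$, so that $\nu=4$. Lemmas~\ref{lem:cusp} and~\ref{lem:first} give $g=\delta=0$. Conversely, $n=2$ and $g=\delta=0$ imply $R_2=0$, and hence $b_1=3$. Each of the $r-3$ points in Lemma~\ref{lem:points}(ii) now contributes one more monomial of degree $5$, and $\rho(\fm)_5$ has codimension one in $\fn_5$. So $\dim V_5=N_1(5)+r-4$.
\end{proof}

\begin{prop}\label{prop:rels}
If $R$ is balanced, then Theorem~\ref{thm:count}{\rm(b)} holds for $R$.
\end{prop}

\subsubsection*{Idea of Proof:}
Lemma~\ref{lem:balanced} gives a spanning set of $\Sigma^3(R)_k/U_k$ indexed by monomials. We use expansions at the points of $Z$ to show that it stays independent in $R_k/\pi(U_k)$. The monomials left over are those of level one or two.

\begin{proof}
Fix $k>2\nu$, and note that $k-b_i>\max(\nu,2n+1)$ for all $i$. Let $\Pi$ be the set of large points $P$ that have a monomial of level one and degree $k-b_P$. Equivalently, there is a monomial $\theta_P$ at $P$ of degree $k$, level $\lambda_P+1$ and order at least $m_P$. Let $\psi\colon W_k\to\Bk^\Pi$ record the coefficients of the $\theta_P$.

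\vskip.05in\noindent{\sf Step 1: $\psi$ is surjective with kernel $\pi(U_k)$.}

By Lemma~\ref{lem:level}, every $x_i$ has level at least $\lambda_P$ at a large point $P$. So elements of $\pi(U_k)$ have level at least $\lambda_P+2$, and $\psi$ kills them.

For $P\in\Pi$, choose $y_P\in R_{k-b_P}$ such that $\rho(y_P)$ is the monomial of level one at $P$. Since $k>3n$, the map \eqref{eq:res} is surjective in degree $k$. After subtracting a syzygy, any element of $W_k$ can therefore be written as $\sum x_ih_i$, where $h_i$ maps to zero in $Q_P$ whenever $i\ne i(P)$. By Proposition~\ref{prop:gens}, $h_i$ is congruent modulo $\fm^2$ to a combination of the $y_P$ with $i(P)=i$. Thus the products $x_Py_P$ span $W_k/\pi(U_k)$.

The product $x_Py_P$ has level $\lambda_P+1$ at $P$. At any other large point $P'$ it has level at least $2\lambda_{P'}+1\ge\lambda_{P'}+2$, by Lemma~\ref{lem:level}. So the $\psi(x_Py_P)$ form a basis of $\Bk^\Pi$. This proves Step 1 and gives an exact sequence
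\begin{equation}\label{eq:ses}
 0\to\Bk^\Pi\to R_k/\pi(U_k)\xrightarrow{\ \rho\ }\fn_k\to0 .
\end{equation}

\vskip.05in\noindent{\sf Step 2: $\pi$ is injective on $\Sigma^3(R)_k$.}

By (B-ii) and Lemma~\ref{lem:balanced}, the space $\Sigma^3(R)_k/U_k$ is spanned by
\begin{enumerate}
\item the $\beta_P(\mu)$, where $\mu$ has degree $k$ and order less than $m_P$, and has level at least $3$ if $P$ is large;
\item the $\beta_P(\theta_P)$, where $P\in\Pi$ and $\lambda_P\ge2$.
\end{enumerate}
The elements (1) map to distinct basis monomials of $\fn_k$.

For (2), write $\theta_P=\mu_1\mu_2\mu_3$ with admissible factors. Each has level less than $\lambda_P$, hence order less than $m_P$. If $R$ is principal, the only basis monomial of $Q_P$ in degree $n+b_1$ has order $m_P-1$ and level $\lambda_P$. So in every case Lemma~\ref{lem:image} gives homogeneous $f_i\in\fm$ with $\rho(f_i)=\mu_i$, and $f_1\circ f_2f_3$ represents $\beta_P(\theta_P)$. The product $f_1f_2f_3$ lies in $J_k=W_k$. It has level $\lambda_P+1$ at $P$, and level at least $3\lambda_{P'}\ge\lambda_{P'}+2$ at any other large point $P'$. So the elements (2) map to nonzero multiples of distinct basis vectors of $\Bk^\Pi$.

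By \eqref{eq:ses}, the elements (1) and (2) have independent images in $R_k/\pi(U_k)$. Together with Lemma~\ref{lem:U}, this proves Step 2. Equivalently, the minimal relations of degree $k$ have independent quadratic parts.

\vskip.05in\noindent{\sf Step 3: the count.}

By \eqref{eq:ses} and Step 2, $\dim(R/\fm^3)_k$ is the number of monomials of degree $k$ and level at most two at large points $P$ that have order less than $m_P$ or equal $\theta_P$. By Lemma~\ref{lem:level} the last condition is automatic. Since $k>4n$, only large points contribute to $N_1(k)$ and $N_2(k)$. Thus $\dim(R/\fm^3)_k=N_1(k)+N_2(k)$, and $\dim(\fm^2/\fm^3)_k=N_2(k)$ by Proposition~\ref{prop:gens}. Using Step 2 again, the number of minimal relations is
\[
 \dim\Sigma^2(R)_k-\dim(\fm^2)_k=\dim(\Sym^2V)_k-N_2(k).\qedhere
\]
\end{proof}

\begin{rem}
Independence of quadratic parts is known in all degrees for the equations of rational surface singularities, and of minimally elliptic singularities of multiplicity at least four \cite{Wahl}. Here the geometric genus of the singularity is arbitrary.
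\end{rem}

\section{The Coprime and Principal Cases}\label{sec:gor}

In this section $\Delta=0$, so $R$ is Gorenstein. We assume that $\dim V\ge4$.

\subsection{A Lemma on Socles}
Part (a) below is a low-degree case of a theorem of Levin and Avramov \cite{LA}. We include a direct proof.

\begin{lem}\label{lem:socle}
Let $A$ be a Gorenstein $\Bk$-algebra.
\begin{enumerate}
\item[(a)] Suppose $(A,\fa)$ is Artinian local with residue field $\Bk$, and $\dim\fa/\fa^2\ge2$. Then every socle element $\sigma$ satisfies $\sigma\in\fa^2$ and $\sigma\circ\fa=0$.
\item[(b)] Suppose $A$ is connected graded of dimension one, with irrelevant ideal $\fa$, and $\dim\fa/\fa^2\ge3$. Let $w\colon\fa\to\fa$ be $A$-linear and homogeneous of positive degree. Then $w\fa\subseteq\fa^2$, and $wf\circ f'=f\circ wf'$ for all $f,f'\in\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $y_1,y_2,\dots$ be minimal generators of $\fa$. Given $i$, choose $j\ne i$. As $A$ is self-injective, there is $\tau\in A$ with $y_j\tau=\sigma$ and $y_i\tau=0$. Then $\tau\in\fa$, so $\sigma\in\fa^2$. Moreover $y_i\circ\sigma=y_i\circ y_j\tau=y_j\circ y_i\tau=0$.

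(b) Let $y$ be a general linear combination of the minimal generators, not necessarily homogeneous. Such elements generate $\fa$, so it suffices to treat $f=y$. The element $y$ is a nonzerodivisor, and (a) applies to $A_\fa/(y)$. The element $wy$ maps to the socle of this ring, because $(wy)f'=y(wf')$.

It follows that $wy\in\fa^2+\Bk y$. Since $w$ acts nilpotently on $\fa/\fa^2$, we get $wy\in\fa^2$. By (a) and \eqref{eq:quot}, we also have $wy\circ f'=y\circ f''$ in $\Sigma^2(A)_\fa$ for some $f''\in\fa A_\fa$. Applying $\pi$ shows that $f''=wf'$. Finally, the graded module $\Sigma^2(A)$ injects into its localization at $\fa$.
\end{proof}

\subsection{The Coprime Case}

\begin{prop}\label{prop:coprime}
If $R$ is coprime and $\dim V\ge4$, then Theorem~\ref{thm:count} holds for $R$.
\end{prop}

\begin{proof}
The elements $x_1,x_2$ have no common zero. So each $e_i$ divides $b_1$ or $b_2$, and $e_i\le n$. The ring $A=R/(x_1,x_2)$ is Artinian Gorenstein with socle degree $n+b_1+b_2$, and $A_a$ is dual to $A_{n+b_1+b_2-a}$. If $a>2n$, the latter index is less than $b_1$. Hence $A_{>2n}$ lies in the socle.

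By Lemma~\ref{lem:socle}(a), $A$ has no minimal generator above degree $2n$, and $\Sigma^2(A)$ vanishes above degree $4n$. So $R$ is generated in degree at most $2n\le\nu$, with relations in degree at most $4n$. All the quantities in Theorem~\ref{thm:count} are therefore zero.
\end{proof}

\subsection{The Principal Case}

\begin{prop}\label{prop:principal}
If $R$ is principal and $\dim V\ge4$, then $R$ is balanced.
\end{prop}

\begin{proof}
Let $A=R/x_1$, and identify its irrelevant ideal with $\fa=\rho(\fm)$. By \eqref{eq:quot} we have $\Sigma^3(R)/U=\Sigma^3(A)$. By Lemma~\ref{lem:image}, $\fn=\fa\oplus\Bk w$ with $\deg w=n+b_1\le2n+1$. Since $\fn^2$ lies in degrees at least $2n+2$, it is contained in $\fa$. So Lemma~\ref{lem:socle}(b) applies to multiplication by $w$. In particular $\fn\fa=\fa^2$.

\vskip.05in\noindent{\sf Case 1: $Z$ has at least two points.}

By Lemma~\ref{lem:image}, each $f\in\fn_P$ is the $P$-component of some $\tilde f\in\fa$. Thus $\fn_P^2=\fn_P\fa\subseteq\fa^2$, which gives (B-i). Define $\beta_P(f_1,f_2,f_3)=\tilde f_1\circ f_2f_3$. By Lemma~\ref{lem:socle}(b),
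\[
 \tilde f_1\circ f_2f_3=\tilde f_1\circ f_2\tilde f_3=f_2\tilde f_1\circ\tilde f_3=\tilde f_3\circ f_1f_2 .
\]
So $\beta_P$ is independent of the lifts, symmetric and balanced. For $f_1,f_2,f_3\in\fa$, the element $f_1\circ f_2f_3$ is the sum over $P$ of the values of $\beta_P$ on their $P$-components. This gives (B-ii).

\vskip.05in\noindent{\sf Case 2: $Z$ has one point $P$.}

Since $m_P\le e_P$, each graded piece of $Q$ has dimension at most one. We may take $w$ to be the monomial of degree $n+b_1$, which has order $m_P-1$. The other basis monomials of $\fn$ span $\fa$. Let $z$ be the monomial of order zero in $\fa$ with least degree. It is a unit of $Q$.

We claim that $w\mu\in z\fa$ for every basis monomial $\mu\ne z$ of $\fn$. If $\ord\mu>0$, then $w\mu=0$. Otherwise it suffices to show $\deg\mu>\deg z$, since then $w\mu/z$ has degree greater than $n+b_1$. This is clear if $\mu\in\fa$. If $\mu=w$, then $m_P=1$ and all basis monomials have order zero. The inequality then follows from $0\ne wz\in\fa^2$ and $w\ne z$.

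The claim gives $w^2\in\fa^2$, and hence (B-i). It also gives $w\fn^2\subseteq z\fa^2$. On basis monomials define
\[
 \beta_P(\mu_1,\mu_2,\mu_3)=\begin{cases}
 \mu_1\circ\mu_2\mu_3&\text{if no $\mu_i$ equals $w$,}\\
 z\circ(\mu_1\mu_2\mu_3/z)&\text{otherwise.}\end{cases}
\]
This is symmetric, and its values span $\Sigma^3(A)$. For $f\in\fa$ and a basis monomial $\mu$, we have $f\circ w\mu=z\circ(fw\mu/z)$. This follows from the claim if $\mu\ne z$, and from Lemma~\ref{lem:socle}(b) if $\mu=z$. Hence, for all $f\in\fa$ and $f_2,f_3\in\fn$,
\[
 \beta_P(f,f_2,f_3)=f\circ f_2f_3,\qquad\beta_P(w,f_2,f_3)=z\circ(wf_2f_3/z).
\]
So $\beta_P$ is balanced and satisfies (B-ii).
\end{proof}

\section{Hypersurfaces}\label{sec:hyp}

\subsection{Exceptional Cases}
It remains to treat $\Delta=0$ and $\dim V\le3$. As its $a$-invariant is positive, $R$ is not a polynomial ring. So $R=\Bk[x,y,z]/(f)$ has some type $(a,b,c;h)$, with
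\[
 h=n+a+b+c,\qquad a=b_1\le n+1 .
\]
We use two standard conditions; see \cite[Lemma 1.2]{Wat14}.
\begin{enumerate}
\item[(H1)] We have $\gcd(a,b,c)=1$, and the greatest common divisor of any two weights divides $h$.
\item[(H2)] For each variable $\xi$, the polynomial $f$ contains a monomial $\xi^i$ or $\xi^i\xi'$, where $\xi'$ is another variable.
\end{enumerate}
The first holds because $R_k\ne0$ for large $k$ and no variable divides $f$. The second holds because the surface is smooth away from the origin. Since $h>a+b+c$, we have $i\ge2$ in (H2).

\begin{table}[ht]
\begin{tabular}{|c||p{0.76\textwidth}|}
\hline
$n$&Types $(a,b,c;h)$\\ \hline\hline
any&For $a\in\{1,2,3,4,6\}$ prime to $n$:\newline
$(a,\,2n+2a,\,3n+3a;\,6n+6a)$,\newline
$(a,\,2n+a,\,3n+2a;\,6n+4a)$,\newline
$(a,\,2n+a,\,3n+a;\,6n+3a)$\\ \hline\hline
$2$&(1,2,5;10), (1,3,3;9), (1,3,5;11), (1,3,6;12), (2,3,5;12), (2,3,7;14), (3,3,4;12), (3,5,5;15), (3,5,7;17), (3,5,10;20)\\ \hline
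$3$&(1,4,7;15), (1,4,8;16), (2,4,7;16), (2,4,9;18), (2,5,5;15), (2,5,8;18), (2,5,10;20), (3,4,5;15), (4,5,7;19), (4,5,8;20), (4,5,12;24), (4,7,10;24), (4,7,14;28)\\ \hline
$4$&(2,5,11;22), (3,7,7;21), (3,7,11;25), (3,7,14;28), (5,6,9;24), (5,6,15;30)\\ \hline
$5$&(2,7,14;28), (3,8,13;29), (3,8,16;32), (4,6,15;30), (4,7,12;28), (4,7,16;32), (4,9,14;32), (4,9,18;36), (6,7,9;27), (6,8,11;30), (6,8,13;32), (6,8,19;38)\\ \hline
$7$&(3,10,20;40), (4,9,20;40), (4,11,18;40), (4,11,22;44), (5,8,20;40), (6,10,17;40), (6,10,23;46), (8,10,15;40), (8,10,25;50)\\ \hline
$9$&(4,13,26;52)\\ \hline
$11$&(10,14,35;70)\\ \hline
\end{tabular}
\medskip
\caption{Exceptional Cases}\label{table:exceptional}
\end{table}

\begin{lem}\label{lem:hyp}
We have $e_i\le c\le h/2$ and $2e_i<h$ for all $i$.
\end{lem}

\begin{proof}
Some generator has order zero at $P_i$, and $e_i$ divides its degree. So $e_i\le c$. Condition (H2) for $z$ gives $h\ge2c$. If $h=2c$, then $f$ contains $z^2$, so $x$ and $y$ have no common zero. In that case $e_i\le b<n+a+b=c$.
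\end{proof}

Watanabe \cite{Wat14} tabulates hypersurface types for $n\le6$. We need those of large degree, for all $n$.

\begin{prop}\label{prop:hyp}
We have $h\ge6n-3$ if and only if the type of $R$ is in Table~\ref{table:exceptional}.
\end{prop}

\begin{proof}
Every entry of the table satisfies the inequality. Conversely, assume $h\ge6n-3$.

\vskip.05in\noindent{\sf Case 1: $b\le n$.}

If $h=2c$, then $c=n+a+b$ and $a+b\ge2n-1$. By (H1), the type is $(n-1,n,3n-1;6n-2)$. Condition (H2) for $y$ forces $n=2$, which gives $(1,2,5;10)$.

If $h>2c$, then $h\ge2c+a$ by (H2). So $c\le n+b$ and $h\le2n+a+2b$. This leaves only $(3,3,6;15)$, $(1,2,4;9)$, $(2,2,3;9)$ and $(2,2,4;10)$, all of which violate (H1).

\vskip.05in\noindent{\sf Case 2: $b>n$.}

Put $F=n+a$, so that $F<2b$. The monomial $y^iz^j$ has degree $h$ when $(i-1)b+(j-1)c=F$, and $xy^iz^j$ has degree $h$ when $(i-1)b+(j-1)c=n$. Hence the monomial given by (H2) for $z$ is one of
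\[
 z^2\ (c=F+b),\qquad xz^2\ (c=n+b),\qquad yz^2\ (c=F),\qquad z^3\ (2c=F+b),
\]
and the monomial for $y$ is one of
\[
 y^i\ \big((i-1)b=F+c\big),\qquad xy^i\ \big((i-1)b=n+c\big),\qquad y^2z\ (b=F).
\]
Every monomial of degree $h$ in $y$ and $z$ alone occurs in these lists. Since $x\nmid f$, we can choose the two monomials so that at most one involves $x$. Solving the two equations, subject to $n<b$ and $a\le b\le c$, gives the thirteen rows of Table~\ref{table:shapes}.

\begin{table}[ht]
\begin{tabular}{|c|c||c|c|c|c|}
\hline
Row&Monomial&$b$&$c$&Possible $a$&$h\ge6n-3$\\ \hline\hline
1&$z^2$&$2F$&$3F$&$1,2,3,4,6$&always\\ \hline
2&$z^2$&$2n+a$&$3n+2a$&$1,2,3,4,6$&always\\ \hline
3&$xz^2$&$2n+a$&$3n+a$&$1,2,3,4,6$&always\\ \hline
4&$z^2$&$F$&$2F$&$1,2,3,4$&$2n\le4a+3$\\ \hline
5&$xz^2$&$F$&$2n+a$&$1,2,3,4$&$2n\le3a+3$\\ \hline
6&$yz^2$, $z^3$&$F$&$F$&$1,2,3$&$n\le a+1$\\ \hline
7&$z^2$&$n+a/2$&$2n+3a/2$&$2,4,6$&$2n\le3a+3$\\ \hline
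8&$xz^2$&$n+a/2$&$2n+a/2$&$2,4,6$&$2n\le2a+3$\\ \hline
9&$yz^2$&$n+a/2$&$F$&$2,4,6$&$6n\le5a+6$\\ \hline
10&$z^3$&$n+a/3$&$n+2a/3$&$3,6$&$3n\le2a+3$\\ \hline
11&$z^2$&$2F/3$&$5F/3$&$a\mid8$ or $10$&$8n\le10a+9$\\ \hline
12&$yz^2$&$2F/3$&$F$&$a\mid5$, $6$ or $8$&$10n\le8a+9$\\ \hline
13&$z^3$&$3F/5$&$4F/5$&$a\mid8$, $9$ or $12$&$6n\le4a+5$\\ \hline
\end{tabular}
\medskip
\caption{Possible Weights When $b>n$}\label{table:shapes}
\end{table}

By (H2) for $x$, the weight $a$ divides one of $h$, $h-b$, $h-c$. We combine this with $\gcd(a,b,c)=1$. In rows 1--6 the latter says $\gcd(a,n)=1$. In rows 7--10 it says $\gcd(s,n)=1$, where $a=2s$ or $a=3s$. In rows 11--13 it says $\gcd(a,s)=1$, where $F=3s$ or $F=5s$. This restricts $a$ to the values in the fifth column.

Rows 1--3 are the three series of Table~\ref{table:exceptional}. In the other rows the last column bounds $n$. List the pairs $(n,a)$ with $n\ge\max(2,a-1)$ that satisfy this bound and give integer weights with no common factor. Of the resulting types, $(2,3,4;11)$ and $(3,4,6;16)$ violate (H1), while $(6,11,25;50)$ and $(6,13,29;58)$ violate (H2). The rest are the $52$ remaining entries of Table~\ref{table:exceptional}.
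\end{proof}

\begin{rem}
Every type in Table~\ref{table:exceptional} occurs over $\BC$. In each case the monomials of degree $h$ include those required by (H2), and for each variable they include one that omits it. By Bertini's theorem a general $f$ then has an isolated singularity. The ring $\BC[x,y,z]/(f)$ is thus normal and Gorenstein with $a$-invariant $n$. It is a log $n$-spin canonical ring with $\Delta=0$ by \cite[Section 1]{Wat14}.
\end{rem}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
If $R$ is standard, which is always so when $\Delta\ne0$, apply Lemma~\ref{lem:standard} and Propositions~\ref{prop:gens} and~\ref{prop:rels}. If $R$ is not standard and $\dim V\ge4$, apply Proposition~\ref{prop:coprime}, or Proposition~\ref{prop:principal} followed by the same two propositions.

Otherwise $\Delta=0$ and $R$ is a hypersurface. As it is not exceptional, Proposition~\ref{prop:hyp} gives $h\le6n-4=2\nu$. By Lemma~\ref{lem:hyp}, we have $e_i\le c\le\nu$. The case $n=2$, $g=0$ does not arise, since there $a=3$ and $h\ge11$. So all the quantities in the theorem are zero.
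\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the curve is not exceptional. If $n=2$ and $g=\delta=0$, then $e\ge5$, because all $e_i$ are odd. So Theorem~\ref{thm:count}(a) gives $V_k=0$ for $k>e$. Then $(\Sym^2V)_k=0$ for $k>2e$, and Theorem~\ref{thm:count}(b) shows that there are no minimal relations in these degrees.

If the curve is exceptional, then $h>2\nu$, and $h>2e_i$ for all $i$ by Lemma~\ref{lem:hyp}. If $n=2$ and $g=0$, then also $h\ge11$. So the relation $f$ has degree greater than $2e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modular}]
Let $X$ be the compactified quotient of the upper half plane by $\Gamma$, with elliptic points $P_i$ and divisor of cusps $\Delta$. The forms for $j$ are the sections of a line bundle on $X$, so there is a nonzero meromorphic form $f_0$ for $j$. The form $f_0^n$ has weight two. Its divisor, in the sense of \cite[Section 2.4]{Shi}, is
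\[
 \dv(f_0^n\,dz)+\Delta+\sum_i\frac{e_i-1}{e_i}P_i .
\]
Let $L$ be $1/n$ times this divisor. At a point that is not a cusp, its coefficient is the order of $f_0$ at a preimage, divided by the order of the stabilizer. So $L$ defines a log $n$-spin curve, and division by $f_0^k$ in degree $k$ identifies $M(\Gamma,j)$ with $R$.

For $\Gamma\subset\SL_2(\BZ)$ with $-1\notin\Gamma$, take $n=2$ and $j=cz+d$. All $e_i$ equal $3$. Since $\Delta\ne0$, the curve is not exceptional. With two or more cusps we have $e=4$. The number of regular cusps is $2\deg\lfloor L\rfloor-(2g-2)$, which is even. A single cusp is therefore totally irregular, so $e=6$ and Example~\ref{eg:cusp} applies.
\end{proof}

\section{Further Research}\label{sec:further}

We close with two problems that our results leave open.

\begin{enumerate}
\item The bounds of Theorem~\ref{thm:main} say that $\Tor_i^R(\Bk,\Bk)$ lies in degrees at most $ie$ for $i=1,2$.
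\begin{question}
Outside the exceptional cases, does this hold for every $i$?
\end{question}

\item The curves in Example~\ref{eg:sharp} are special, and Theorem~\ref{thm:count} does not count generators of degree at most $\nu$ or relations of degree at most $2\nu$.
\begin{question}
What are these numbers for a general member of each component of the moduli space of log $n$-spin curves with a given signature?
\end{question}
\end{enumerate}

\end{document}
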